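# GLOBAL STABILITY THRESHOLD FOR CONVECTION IN SEDIMENTING COLLOIDAL SUSPENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for small Lewis number $L$, the Rayleigh number below which no convection can persist in a suspension heated from below and stratified by sedimentation. The Boussinesq equations are treated without truncation. A Lyapunov functional shows that all three-dimensional disturbances decay, whatever their size, up to a distance of order $L^{1/2}$ above the pure-fluid threshold. We also construct stationary rolls and prove an amplitude equation for them. For stress-free plates their turning point and the global stability threshold coincide to leading order. For rigid plates the exponent $1/2$ is exact, and for weak stratification the prefactor is fixed to within one percent. In the coexistence range, the least energy that can trigger lasting convection is asymptotically that of the completely mixed state.

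## 1. Introduction

A colloidal layer can convect although its quiescent state is linearly stable. Sedimentation makes the layer bottom-heavy, but a flow can remove this stratification much faster than diffusion restores it, since the Lewis number $L$ may be as small as $10^{-4}$. Let $Ra^0$ be the pure-fluid threshold, $\psi$ the separation ratio and $B$ the barometric number. We measure the heating and the net stabilizing stratification by

$$\varepsilon=Ra/Ra^0-1,\qquad s=B/Ra^0-\psi>0 .$$

The linear problem was studied by Shliomis & Smorodin [2005]. Ryskin & Pleiner [2009] treated two-dimensional rolls with five modes and trial functions, and predicted hysteresis for $s>0$ (in their notation $s=\psi\beta$). They quote $\varepsilon\approx1.79\sqrt{Ls}$ for its lower end, while minimizing their amplitude equation gives $3.10\sqrt{Ls}$. For molecular mixtures ($B=0$, $\psi<0$), Hollinger & Lücke [1998] fitted the computed saddle node of stationary rolls by $1.636\sqrt{Ls}$.

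These calculations do not exclude other flows at lower Rayleigh numbers. Standing and traveling waves occur in simulations of colloids [Smorodin et al. 2011, Smorodin & Cherepanov 2014]. At weak Soret coupling, traveling waves even exist below all stationary rolls [Hollinger & Lücke 1998].

The ordinary energy method does not register a stabilizing concentration gradient. Joseph [1970] overcame this for plates of prescribed concentration by coupling the temperature and concentration fields; see also Balmforth et al. [2006], and Proctor [1981] for the steady states of that problem. His argument uses identical boundary conditions for the two fields, which impermeable plates do not provide. Non-quadratic Lyapunov functionals have been found by computer for shear flows [Goulart & Chernyshenko 2012, Fuentes et al. 2022, Darrow et al. 2026]. We know of no earlier determination of the global threshold for the present problem.

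In this paper we study $\varepsilon_G$, the largest value below which every solution returns to the quiescent state. For stress-free plates and $L\to0$ we prove

$$\varepsilon_G=(1+o(1))\sqrt{2Ls}. \tag{1}$$

For rigid plates we prove

$$2\sqrt{\gamma_-}-o(1)\le\frac{\varepsilon_G}{\sqrt{Ls}}\le2\sqrt{\gamma_+}+o(1). \tag{2}$$

The constants $\gamma_\pm$ belong to the pure fluid. At Prandtl number $Pr=7$ the two bounds are about $1.66$ and $1.67$. The upper bound in (2) requires $s\le L^{p}$ for some fixed $p>0$, however small. For fixed $s$ we obtain the lower bound together with $\varepsilon_G=L^{1/2+o(1)}$.

Sec. 2 specifies the equations and the parameter range. Sec. 3 contains the lower bounds and an estimate of the basin of the quiescent state. In Sec. 4 we construct the rolls that give the upper bounds, and Sec. 5 states what remains open.

## 2. Basic Equations

The layer $|z|<1/2$ is periodic in $x$ and $y$. The period in $x$ is a multiple of $2\pi/k$, where $k$ is the critical wave number of the pure fluid. The model of Ryskin & Pleiner [2009] is

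$$
\begin{aligned}
Pr^{-1}(\partial_t+\mathbf v\cdot\nabla)\mathbf v&=-\nabla\Pi+\nabla^2\mathbf v+Ra\,(T-\psi C)\mathbf e_z,\qquad \nabla\cdot\mathbf v=0,\\
(\partial_t+\mathbf v\cdot\nabla)T&=\nabla^2T,\qquad
(\partial_t+\mathbf v\cdot\nabla)C=L\nabla^2(C+T),
\end{aligned}
$$

with $T=\mp1/2$ and $\partial_z(C+T)=-B/(\psi Ra)$ at $z=\pm1/2$. We allow $B\ge0$ and either sign of $\psi$. The plates are both rigid or both stress-free. In the latter case we use the frame with zero mean velocity.

Put $R=\sqrt{Ra}$, $R_0=\sqrt{Ra^0}$ and

$$\mu=R-R_0,\qquad S=B-\psi Ra,\qquad \sigma=\psi R/S,$$

and write $T=-z+\theta/R$ and $C=S(c-z)/(\psi Ra)$. The quiescent state is then $c=0$, and the completely mixed state is $c=z$. With $X=(\mathbf v,\theta)$ and $w=v_z$, the equations read, modulo pressure gradients,

$$\mathcal M\dot X+\mathcal N(X,X)+\mathcal AX=\mu\mathcal JX-S(c\,\mathbf e_z,0), \tag{3}$$

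$$\partial_tc+\mathbf v\cdot\nabla c=w+L\nabla^2(c+\sigma\theta). \tag{4}$$

At the plates $\theta=\partial_z(c+\sigma\theta)=0$, and $c$ has zero mean. The operators are

$$\mathcal MX=(\mathbf v/Pr,\theta),\quad \mathcal N(X,X')=\mathbf v\cdot\nabla\mathcal MX',\quad \mathcal JX=(\theta\mathbf e_z,w),\quad \mathcal A=-\nabla^2-R_0\mathcal J .$$

We write $\langle\cdot\rangle$ for volume averages, $(X,X')=\langle\mathbf v\cdot\mathbf v'+\theta\theta'\rangle$, and $\|\cdot\|$ for the $L^2$ norm. The form $(\mathcal N(X,X'),X'')$ is antisymmetric in its last two arguments.

We use the following classical facts [Chandrasekhar 1961]. The operator $\mathcal A$ is self-adjoint and nonnegative, with compact resolvent. Its kernel is spanned by finitely many modes $X_j$ with

$$w_j=W(z)f_j(x,y),\qquad \theta_j=\Theta(z)f_j(x,y),$$

where the $f_j$ are orthonormal trigonometric functions of wave number $k$. The profiles $W,\Theta$ are even and positive in the interior. At the plates $W$ vanishes exactly to order $\nu$, with $\nu=2$ for rigid and $\nu=1$ for stress-free plates. We normalize $\int W\Theta\,dz=1$ and take $f_1=\sqrt2\cos kx$.

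Define

$$\tau(z)=\int_{-1/2}^z(W\Theta-1)\,dz',\qquad \gamma_-=\int\tau'^2dz,$$

$$H=-\mathcal A^{-1}\mathcal N(X_1,X_1),\qquad \gamma_+=(\mathcal AH,H),\qquad \varepsilon_\pm=2\sqrt{\gamma_\pm Ls}.$$

The horizontally averaged temperature of $H$ is $\tau$, so $\gamma_+\ge\gamma_-$. For stress-free plates $W\Theta=2\cos^2\pi z$ and $H=(0,\tau)$, which gives $\gamma_\pm=1/2$. For rigid plates, quadrature of Chandrasekhar's closed-form profiles gives $\gamma_-\approx0.692$. The constant $\gamma_+$ is the inverse initial slope of the Nusselt number of rolls [Schlüter et al. 1965],

$$\gamma_+\approx0.69942-0.00472/Pr+0.00832/Pr^2 .$$

The bounds in (2) thus differ by less than one percent for $Pr\ge1$. Of these values, the proofs use only $\gamma_-\ge1/2$.

Throughout, $Pr$ and the periods are fixed, $s$ and $|\psi|$ are bounded, and $L\to0$ with

$$\frac{L}{s\chi^2}\to0,\qquad \chi=\frac{s}{s+|\psi|}. \tag{5}$$

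This includes all fixed values of $B$ and $\psi$ with $s>0$. For fixed $\psi$ it means $L\ll s^3$, and for $B=0$ it means $L\ll|\psi|$. Note that $s\lesssim\chi\le1$. For $\varepsilon=o(\chi)$ we have

$$S=(1+o(1))sR_0^2,\qquad |\sigma|\lesssim1/\chi .$$

From now on $C$, $c_0$ and the constants implied by $\lesssim$ are positive and independent of $L$.

## 3. Global Stability

The energy

$$E=\tfrac12(\mathcal MX,X)+\tfrac12S\|c\|^2$$

equals $S/24$ in the mixed state at rest. It obeys

$$\dot E=-(\mathcal AX,X)+2\mu\langle w\theta\rangle-LS\|\nabla c\|^2-LS\sigma\langle\nabla c\cdot\nabla\theta\rangle. \tag{6}$$

Apart from (6), we only test the equations against smooth fields. The results therefore hold for classical solutions, and equally for Leray–Hopf weak solutions that satisfy (6) as an inequality from $t=0$ and from almost every later time.

**Theorem 1.** *Fix $0<\vartheta<1$. If $L$ is small enough and $\varepsilon\le(1-\vartheta)\varepsilon_-$, then $E$ tends to zero exponentially for every solution.*

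**Theorem 2.** *Fix $0<\vartheta<1$ and let $0\le\varepsilon=o(s)$. If $L$ is small enough, then $E$ tends to zero exponentially for every solution with $E(0)\le(1-\vartheta)S/24$.*

The proof separates two situations. In a mixed layer, (6) contains a loss of at least about $LS$, which the available heating cannot supply. In a layer that is not mixed, the remaining stratification transfers energy from the critical modes to damped ones. A single functional will cover both.

Assume for now that

$$2|\mu|\le\alpha,\qquad \sqrt{Ls}\lesssim\alpha=o(s). \tag{7}$$

By (5) and $S\sigma=\psi R$, the quantities $L$, $L|\sigma|$ and $LS\sigma^2$ are all $o(\alpha)$. Decompose

$$X=\sum_j\xi_jX_j+Z,\quad (\mathcal MZ,X_j)=0,\qquad n=|\xi|^2,\qquad D=(\mathcal AZ,Z).$$

Then $\|Z\|_{H^1}^2\lesssim D$ and $\langle w\theta\rangle=n+O(|\xi|D^{1/2}+D)$. In this section $\gamma$ stands for $\gamma_-$.

We first account for the distortion of the mean temperature, as in the methods of Howard [1963] and Doering & Constantin [1996]. The moment $G=\langle\tau\theta\rangle$ satisfies $|G|\lesssim\|Z\|$ and

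$$\dot G=\langle\tau'w\theta\rangle-\langle\tau'\partial_z\theta\rangle=\gamma n-\langle\tau'\partial_z\theta\rangle+O(|\xi|D^{1/2}+D).$$

Horizontal averages decouple in $\mathcal A$, and that of $w$ vanishes. Hence $|\langle\tau'\partial_z\theta\rangle|\le\sqrt{\gamma D}$. For any $0\le\lambda=o(1)$, Eq. (6) and Young's inequality now give

$$
\begin{aligned}
\dot E-2\lambda\dot G\le{}&-D+\alpha n-2\gamma\lambda n+2\lambda\sqrt{\gamma D}-LS\|\nabla c\|^2\\
&+o\big(D+\alpha n+\lambda n+LS\|\nabla c\|^2\big).
\end{aligned}\tag{8}
$$

The Soret term has been absorbed by means of $LS\sigma^2=o(\alpha)$.

For the constant $\lambda=\alpha/\gamma$, the right side of (8) is at most $C\alpha^2-c_0LE$, by Poincaré's inequality. Since $|2\lambda G|\le E/2+C\alpha^2$, every solution satisfies

$$\limsup_{t\to\infty}E\lesssim\alpha^2/L. \tag{9}$$

Next we let $\lambda$ depend on the amplitude. Take a smooth $g(z)$, compactly supported between the plates, with $\int g\,dz=1$. Put

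$$m=1+\langle cg'\rangle,\qquad \Lambda=\min(n,2\sqrt{\alpha n}),\qquad \mathcal D=D+\alpha n+\Lambda n+LS\|\nabla c\|^2 .$$

The moment $m$ measures the remaining stratification. It is one in the quiescent state and zero in the mixed state. Note that $\mathcal D\gtrsim LE$.

**Lemma 1.** *Fix $g$, $K>0$, $C_0>0$ and $0<\eta\le1/5$. Under (7) there is a functional $\mathcal V$ such that, as long as $E\le C_0S$, we have $\mathcal V=(1+o(1))E$ and*

$$\dot{\mathcal V}\le-\tfrac\eta2D+(1-Km^2)\alpha n-(1-\eta)\gamma\Lambda n-LS\|\nabla c\|^2+o(\mathcal D). \tag{10}$$

*Proof.* The hypothesis gives $n+\|Z\|^2\lesssim S\lesssim1$, $\|c\|\lesssim1$ and $\Lambda=o(1)$. All remainders will be measured by

$$\zeta=D^{1/2}+\alpha|\xi|+n+L\|\nabla c\| .$$

For $n>4\alpha$ we have $\alpha n/(S\Lambda)\lesssim\sqrt{\alpha/S}$, and for $n\le4\alpha$ this ratio equals $\alpha/S$. Together with $L\ll\alpha\ll S$, this gives

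$$\alpha\zeta^2/S+\alpha|\xi|\zeta=o(\mathcal D). \tag{11}$$

Consider the finitely many smooth functions

$$w_j,\qquad \varphi_j=gf_j/W,\qquad \varphi_{ij}=\mathbf v_i\cdot\nabla\varphi_j-g'\delta_{ij}.$$

All have zero horizontal mean, because the mean of $\mathbf v_i\cdot\nabla\varphi_j$ is $\partial_z$ of the mean of $w_i\varphi_j$. Let $q$ be the vector of the moments $\langle c\varphi\rangle$ over this whole list, and let $r_j=\langle c\varphi_j\rangle$.

Each $\varphi$ in the list is the vertical component of a solenoidal field obeying the boundary conditions. For $w_j$ this field is $\mathbf v_j$. For the others, which have compact support in $z$, take the horizontal part $-\nabla_\perp\nabla_\perp^{-2}\partial_z\varphi$. Complete the field to a pair $Y_\varphi$ by a linear combination of the $\theta_j$, chosen so that $(\mathcal MY_\varphi,X_j)=0$ for all $j$. The vector $p$ of the moments $(\mathcal MX,Y_\varphi)$ then satisfies $|p|\lesssim\|Z\|$.

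Testing (3) with $Y_\varphi$ and $X_j$ yields

$$\dot p=-Sq+O(\zeta),\qquad |\dot\xi|\lesssim S|q|+\zeta. \tag{12}$$

Testing (4) with a smooth $\varphi$ yields

$$\frac{d}{dt}\langle c\varphi\rangle=\langle w\varphi\rangle+\langle c\,\mathbf v\cdot\nabla\varphi\rangle-L\langle\nabla(c+\sigma\theta)\cdot\nabla\varphi\rangle .$$

By the definition of $\varphi_{ij}$ and $L|\sigma|=o(\alpha)$, it follows that

$$|\dot q|+|\dot m|\lesssim|\xi|+\zeta,\qquad \dot r=m\xi+O(|\xi||q|+\zeta). \tag{13}$$

From (12), (13), $n\le\zeta$ and $2\zeta|q|\le S|q|^2+\zeta^2/S$, suitably weighted, we obtain

$$
\begin{aligned}
\frac d{dt}(p\cdot q)&\le-\tfrac12S|q|^2+C(\zeta^2/S+|\xi|\zeta),\\
-\frac d{dt}(m\,r\cdot\xi)&\le-m^2n+C(S|q|^2+\zeta^2/S+|\xi|\zeta).
\end{aligned}\tag{14}
$$

Such cross terms are familiar from hypocoercivity [Villani 2009]. We set

$$\mathcal V=E-2(1-\eta)\Lambda G+K_1\alpha\,p\cdot q-K\alpha\,m\,r\cdot\xi .$$

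The three corrections are $O(\alpha^{1/2}|\xi|\|Z\|)$, $O(\alpha\|Z\|\|c\|)$ and $O(\alpha|\xi|\|c\|)$. Each is $o(E)$.

In (8) take $\lambda=(1-\eta)\Lambda$ and use $2\Lambda\sqrt{\gamma D}\le D+\gamma\Lambda n$. The result is

$$\dot E-2(1-\eta)\Lambda\dot G\le-\eta D+\alpha n-(1-\eta)\gamma\Lambda n-LS\|\nabla c\|^2+o(\mathcal D).$$

As a function of $\xi$, $\Lambda$ has Lipschitz constant $4\alpha^{1/2}$. Hence (11) and (12) give

$$2|\dot\Lambda G|\le\tfrac\eta2D+C\alpha S^2|q|^2+o(\mathcal D).$$

Add these two inequalities to $K_1\alpha$ times the first line and $K\alpha$ times the second line of (14). For a large fixed $K_1$, the terms in $|q|^2$ have a negative sum. The other remainders are covered by (11), which proves (10). ∎

*Proof of Theorem 1.* Take $\alpha=(1-\vartheta)R_0\varepsilon_-$, so that $2\mu\le R_0\varepsilon\le\alpha$.

If $2\mu<-\alpha$, the energy itself decays. Indeed, (6) and $\mathcal A\ge0$ give

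$$\dot E\le-\frac{\alpha}{2R_0}\|\nabla X\|^2-\frac{LS}2\|\nabla c\|^2+\frac{LS\sigma^2}2\|\nabla\theta\|^2 .$$

For $Ra\le Ra^0$ we have $S\ge sRa$, and therefore $LS\sigma^2\le L\psi^2/s=o(\alpha)$.

Otherwise (7) holds, and (9) shows that $E\le C_0S$ for all large times. Apply Lemma 1 with $K=2/\eta^2$ and a function $g$ satisfying $\int g^2\le1+\eta$. When $|m|\ge\eta$, Eq. (10) gives $\dot{\mathcal V}\le-c_0\mathcal D$ at once.

When $|m|<\eta$, the identity $1-m=\langle g\,\partial_zc\rangle$ implies

$$\|\nabla c\|^2\ge(1-\eta)^2/(1+\eta).$$

In this case we deduce from (10)

$$\dot{\mathcal V}\le-\tfrac\eta2\mathcal D+o(\mathcal D)+\big[(1+\eta)\alpha n-(1-2\eta)\gamma\Lambda n\big]-\frac{(1-\eta)^3}{1+\eta}LS .$$

The bracket is nonpositive for $n\ge4\alpha$. For $n\le4\alpha$ it is a quadratic in $n$ and is at most

$$\frac{(1+\eta)^2\alpha^2}{4(1-2\eta)\gamma}=\frac{(1+\eta)^2(1-\vartheta)^2}{1-2\eta}\,LS\,(1+o(1)).$$

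For $\eta$ small in terms of $\vartheta$, the last two terms therefore have a negative sum. In both cases $\dot{\mathcal V}\lesssim-\mathcal D\lesssim-L\mathcal V$. ∎

*Proof of Theorem 2.* Take $\alpha=\max(2\mu,\sqrt{Ls})$. The function $6(1/4-z^2)$ has integral one, and its derivative has squared norm $12$. By approximation we can choose $g$ with $\|g'\|^2\le12(1+\vartheta/4)$.

As long as $E\le(1-\vartheta/2)S/24$, we have $\|c\|^2\le(1-\vartheta/2)/12$. Hence $|\langle cg'\rangle|^2\le1-\vartheta/4$ and $m\ge\vartheta/8$. Lemma 1 with $K=128/\vartheta^2$ then gives $\dot{\mathcal V}\le-c_0L\mathcal V$. Since $\mathcal V=(1+o(1))E$, the energy never reaches $(1-\vartheta/2)S/24$, and the decay continues for all time. ∎

## 4. Bifurcation Scenario

We now construct stationary rolls in the cell $0<x<\pi/k$, extended by reflection in the side walls. We require $X$ and $c$ to be odd under $(x,z)\mapsto(\pi/k-x,-z)$. In this class the kernel of $\mathcal A$ is spanned by $X_1$, and we write

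$$X=aX_1+Z,\qquad (Z,X_1)=0,\qquad \ell=L/a .$$

Let $b=1/3$ for rigid and $b=2/5$ for stress-free plates.

**Theorem 3.** *Fix $\kappa>0$. Let $a>0$ range over a compact interval, depending on $L$, on which uniformly*

$$a=o(\chi),\qquad L=o(a^2),\qquad s\,\ell^{\,b-\kappa}=o(a). \tag{15}$$

*For small $L$ there is a connected set of stationary solutions whose amplitudes fill this interval. On it $Z=o(a)$ and $c-z=o(1)$ uniformly, and*

$$\varepsilon=(1+o(1))\Big(\gamma_+\frac{a^2}{R_0}+\frac{LsR_0}{a^2}\Big). \tag{16}$$

To leading order, $a^2/R_0$ is the Nusselt number minus one. Equation (16) has the form found by Ryskin & Pleiner [2009], now with the exact coefficients. The main task is to control the buoyancy of the concentration boundary layers, which their derivation neglects.

A change of variable of the kind introduced by Knobloch [1980] removes the bulk Soret term. In a stationary state put

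$$c-z=\rho+\omega(\theta-Rz),\qquad \omega=L\sigma/(1-L).$$

Write the velocity as $a(-\Psi_z,\Psi_x)$ and set $\{f,g\}=f_xg_z-f_zg_x$. Given the heat equation, (4) becomes

$$\{\Psi,\rho\}=\ell\nabla^2\rho,\qquad \rho_z\big|_{z=\pm1/2}=j:=-1-(\sigma+\omega)\theta_z+\omega R. \tag{17}$$

The net boundary flux vanishes by symmetry, so (17) has a unique odd solution. The stream function of $X_1$ is $\Psi_1=\sqrt2\,W\sin(kx)/k$. We call a stream function admissible if its velocity has the stated symmetries and boundary conditions and it vanishes on the boundary of the cell.

**Lemma 2.** *Fix a Hölder exponent $0<h\le\min(\kappa,1)/4$. Let $\Psi=\Psi_1+\Phi$ be admissible, with $\|\Phi\|_{C^{3,h}}$ below a small constant. Let $|j|<2$ and $\|j\|_{C^{1,h}}\lesssim1$. As $\ell\to0$,*

$$\|\rho\|_{C^h}\lesssim\ell^{\,b-\kappa},\qquad \|\rho\|_\infty+\|\nabla\rho\|=o(1),\qquad \|\Psi_1^2\nabla\rho\|\lesssim\ell, \tag{18}$$

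$$|\langle\rho\,\Psi'_x\rangle|\lesssim\ell\,\|\Psi'\|_{C^{3,h}}\quad\text{for every admissible }\Psi'. \tag{19}$$

*If moreover $\|\Phi\|_{C^{3,h}}\to0$ and $j\to-1$ uniformly, then $\langle\rho w_1\rangle=(1+o(1))\ell$.*

*Proof.* By Taylor's formula in $z$, the function $\Psi'/W$ is $C^{1,h}$ in $x$, uniformly in $z$. It vanishes at the side walls. Hence $\Psi'/\Psi_1$ is bounded and has bounded variation on each horizontal line, both by $C\|\Psi'\|_{C^{3,h}}$. Applying this to $\Phi$ shows that $\Psi$ is comparable to $\Psi_1$ and that $\Psi'/\Psi$ obeys the same bounds.

We use a conjugate function, as in the duality arguments for two-dimensional conduction [Dykhne 1971]. By (17) there is a function $Q$ with

$$Q_x=\Psi\rho_x+\ell\rho_z,\qquad Q_z=\Psi\rho_z-\ell\rho_x .$$

It is constant on each side wall, and $Q_x=\ell j$ on the plates. Solving for $\nabla\rho$ and taking the curl gives an elliptic equation for $Q$ without a zeroth-order term. By the maximum principle we may therefore normalize $Q$ so that $|Q|\lesssim\ell$.

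The definition of $Q$ also gives

$$\{Q,\rho\}=\ell|\nabla\rho|^2,\qquad \Psi\{\Psi,\rho\}=\{\Psi,Q\}+\ell\nabla\Psi\cdot\nabla\rho .$$

Since $\Psi$ vanishes on the boundary, $\langle Q\Psi^2\{\Psi,Q\}\rangle=0$, and integration by parts yields

$$\ell\|\Psi^2\nabla\rho\|^2=-4\langle Q\Psi^3\{\Psi,\rho\}\rangle=-4\ell\langle Q\Psi^2\nabla\Psi\cdot\nabla\rho\rangle .$$

This proves the last estimate in (18).

Let $M=\|\rho\|_\infty$. Multiplying (17) by $\rho$ gives $\|\nabla\rho\|^2\lesssim M$. Fix a small $d_0$ and consider the middle region $|z|<1/2-d_0$, where $\Psi_1$ is comparable to the distance from the side walls. Splitting this region at distance $\ell^{2/5}$ from those walls, we find by Schwarz's inequality

$$I:=\int_{|z|<1/2-d_0}|\nabla\rho|\lesssim\ell^{1/5}M^{1/2}+\ell^{2/5}.$$

The horizontal mean of $\rho$ is odd in $z$ and so is $O(I)$ in this region. On some line at a height $d_*\in(d_0,2d_0)$ above the lower plate, $\int|\rho_x|\,dx\lesssim I$. Thus $|\rho|\lesssim I$ on that line and on its mirror image. The maximum principle extends this bound to the region between them.

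Below that line we use a barrier. Let $d=z+1/2<2d_0$. For small $d_0$ and small $\Phi$,

$$\Psi_z\gtrsim d^{\nu-1}\sin kx,\qquad |\Psi_x|\lesssim d^\nu,\qquad \Psi_x\le-c_1d^\nu\ \text{ for }kx\ge2\pi/3,$$

with some $c_1>0$. The natural length is the boundary-layer thickness $\delta=\ell^{1/(\nu+1)}$ [Shraiman 1987]. Put $t=d/\delta$, $y=\sin(kx/2)$ and $Y=y/\delta$. For a large fixed $N$ define

$$U=\delta\Big[F(Y)-N^{-3/2}\int_0^tP\Big]+\text{const},\qquad F=-\ln\big(N+\sqrt{1+Y^2}\big),$$

where $P'+c_1t^\nu P=1$ and $P(0)=1$. The constant is chosen so that $\min U=0$.

The function $P$ is positive, and $P'$ and $t^\nu P$ are bounded. Hence $U\lesssim\delta\ln(1/\delta)$. Also $U_x=0$ on the side walls and $-U_z=N^{-3/2}$ on the plate. Using $\sin kx=4yy_x/k$ and $|YF'|\le1$, we find

$$
\begin{aligned}
\delta^{-\nu}\big(\{\Psi,U\}-\ell\nabla^2U\big)\ge{}&y_x^2\big[c_0t^{\nu-1}Y|F'|-F''\big]\\
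&+N^{-3/2}\big[P'-\Psi_xd^{-\nu}t^\nu P\big]-C\delta^2 .
\end{aligned}\tag{20}
$$

The second bracket is bounded below by $-C$ everywhere. It is at least $1$ for $kx\ge2\pi/3$, and at least $1/2$ for $t\le t_0$ with a small $t_0$ independent of $N$.

For the first bracket, with $J=\sqrt{1+Y^2}$,

$$Y|F'|=\frac{Y^2}{J(N+J)},\qquad -F''\ge\frac1{J^3(N+J)}-\frac1{N^2}.$$

This bracket is therefore at least $-N^{-2}$ everywhere, and at least $c_2/N-N^{-2}$ for $t\ge t_0$, with $c_2>0$ independent of $N$. Finally, $y_x^2\ge k^2/16$ for $kx\le2\pi/3$. So the right side of (20) is positive in every case, once $N$ is large and $\delta$ is small.

The comparison principle now gives $|\rho|\le CI+2N^{3/2}U$ for $d<d_*$. The upper plate follows by symmetry. Inserting the bound on $I$ and absorbing $M^{1/2}$,

$$M\lesssim\ell^{2/5}+\delta\ln(1/\delta)\lesssim\ell^{\,b}\ln(1/\ell).$$

Elliptic regularity applied to (17) gives $\|\rho\|_{C^{1/2}}\lesssim\|\rho\|_{H^2}\lesssim1/\ell$. Interpolation gives $\|\rho\|_{C^h}\lesssim M^{1-2h}\ell^{-2h}$, which completes (18).

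It remains to estimate the forces. We have

$$\langle\rho\Psi'_x\rangle=-\big\langle(\Psi'/\Psi)(Q_x-\ell\rho_z)\big\rangle .$$

Integrating by parts in $x$ and using $|Q|\lesssim\ell$ proves (19). For $\Psi'=\Psi$ the right side equals $-\ell\bar j+o(\ell)$, where $\bar j$ is the mean of $j$ over a plate. Subtracting the contribution of $\Phi$, which is controlled by (19), gives the last assertion. ∎

*Proof of Theorem 3.* Let $(Z,\mu)$ lie in the ball $\|Z/a\|_{C^{2,h}}\le r_0$, $|\mu|\le r_0\chi$, with a small fixed $r_0$. On this ball $S$ is comparable to $s$, $|\sigma|\lesssim1/\chi$ and $S\omega=O(L)$. By (15), $j=-1+o(1)$ in $C^{1,h}$, so Lemma 2 applies. Solve (17) and define

$$f=\mathcal N(X,X)+S\big((\rho+\omega\theta)\mathbf e_z,0\big),$$

$$\mu'=\frac{(f,X_1)}{(\mathcal JX,X_1)},\qquad Z'=\mathcal A^{-1}(\mu'\mathcal JX-f).$$

The denominator is $a(2+O(r_0))$. Fixed points of $(Z,\mu)\mapsto(Z',\mu')$ are stationary solutions of (3) and (4).

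Lemma 2, (15) and the Schauder estimates for the Stokes system [Agmon et al. 1964] give

$$|\mu'|\lesssim a+\frac{sL}{a^2}+L=o(\chi),\qquad \|Z'\|_{C^{2,h}}\lesssim|\mu'|a+a^2+s\ell^{\,b-\kappa}+La=o(a).$$

The map thus sends the ball into its interior. It is continuous, also in $a$. For fixed $L$ it is compact, since its image is bounded in $C^{2,1/2}$. By the continuation theorem of Leray & Schauder [1934], the fixed points of such a family contain a connected set joining the two ends of the parameter interval. On this set $Z=o(a)$, $\mu=o(\chi)$ and $c-z=o(1)$.

To derive (16), put $e=a^3+S\ell$. By antisymmetry,

$$(\mathcal N(X,X),X_1)=-(\mathcal N(X,X_1),Z)=a(\mathcal AZ,H)+O(\|Z\|^2).$$

Testing the stationary equation with $X_1$ and using Lemma 2 therefore gives

$$2\mu a(1+o(1))=a(\mathcal AZ,H)+S\ell+O(\|Z\|^2)+o(e). \tag{21}$$

In particular $|\mu|a\lesssim a\|Z\|+e$.

We bound $\|Z\|$ by duality and $H^2$ regularity of $\mathcal A$. For admissible $\Psi'$, Hardy's inequality, applied once in $x$ and $\nu$ times in $z$, gives $\|\Psi'/\Psi_1\|\lesssim\|\Psi'\|_{H^3}$. Also, by (18),

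$$\|\Psi_1\nabla\rho\|^2\le\|\Psi_1^2\nabla\rho\|\,\|\nabla\rho\|=o(\ell).$$

Hence $|\langle\rho\Psi'_x\rangle|=|\langle\Psi'\rho_x\rangle|\le o(\ell^{1/2})\|\Psi'\|_{H^3}$, and

$$\|Z\|\lesssim|\mu|a+a^2+o(S\ell^{1/2}).$$

Combined with the bound on $|\mu|a$, this yields $\|Z\|^2=o(e)$ and $|\mu|a=o(a^2)+O(e)$.

Finally, test the stationary equation with $H$ and use (19):

$$(\mathcal AZ,H)=\gamma_+a^2+o(a^2)+O(e).$$

Equation (21) becomes $2\mu a=(1+o(1))(\gamma_+a^3+LS/a)$. Since $2\mu=(1+o(1))R_0\varepsilon$ and $S=(1+o(1))sR_0^2$, this is (16). ∎

We can now complete the proof of (1) and (2). The right side of (16) has the minimum $(1+o(1))\varepsilon_+$, attained at $a$ of order $(Ls)^{1/4}$. There the first two conditions in (15) follow from (5). The third reads

$$s^{2/3}\ell^{\,b-1/3-\kappa}\to0 .$$

For stress-free plates this holds with any $\kappa<1/15$. For rigid plates it holds if $s\le L^p$ and $\kappa<2p/3$, because $\ell\ge L$. In both cases $\varepsilon_G\le(1+o(1))\varepsilon_+$, while Theorem 1 gives $\varepsilon_G\ge(1-o(1))\varepsilon_-$. This proves (1) and (2).

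In these two cases, connectedness gives rolls for every $\varepsilon$ with $(1+\vartheta)\varepsilon_+\le\varepsilon=o(\chi^2)$. Applying Theorem 3 on each side of the minimum gives two distinct amplitudes when $\varepsilon/\varepsilon_+$ is also bounded.

For rigid plates and fixed $s$, conditions (15) hold for $L^{1/4-\kappa'}\le a=o(1)$, with any $\kappa'>0$ and a sufficiently small $\kappa$. Rolls then exist for $L^{1/2-\kappa'}\le\varepsilon=o(1)$. With Theorem 1 this proves $\varepsilon_G=L^{1/2+o(1)}$.

Suppose finally that $\varepsilon$ lies in one of these existence ranges and that $\varepsilon=o(s)$. The rolls have $a^2=o(s)$ and $c=z+o(1)$, so their energy is $(1+o(1))S/24$. By Theorem 2 they coexist with a stable quiescent state, and

$$\inf\{E(0):\ E(t)\not\to0\}=(1+o(1))\,\frac{S}{24}. \tag{22}$$

This is exact to leading order for both kinds of plates, including rigid plates at fixed $s$.

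## 5. Conclusions

The coexistence of a stable quiescent state with stationary rolls, predicted by Ryskin & Pleiner [2009], holds for the full Boussinesq equations at small Lewis number. Below $(1-\vartheta)\varepsilon_-$ every flow dies out, including squares, waves and irregular three-dimensional motion. For stress-free plates this identifies the turning point of the rolls with the global stability threshold, Eq. (1). Equation (22) shows that no disturbance triggers lasting convection with appreciably less energy than complete mixing. The results also cover molecular mixtures with $L\ll|\psi|$, and the constants in (2) lie within about two percent of the fit of Hollinger & Lücke [1998].

Several questions remain open. For rigid plates we have not closed the gap between $\gamma_-$ and $\gamma_+$. At fixed $s$ the upper bound gives only the exponent, since our estimates no longer make the buoyancy of the boundary layers a small perturbation in the corners of the cell. We do not claim that the rolls are stable; in mixtures they are known to give way to traveling waves in part of their range [Bensimon et al. 1989]. Finally, the results are asymptotic in a fixed periodic cell, and we have not determined how small $L$ must be.
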